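\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title{On the ramification of the Prym map for \'etale covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the ramification locus of the Prym map for \'etale cyclic covers of degree $d$ of curves of genus $g$ is the locus of bielliptic covers if and only if $(d-3)(g-1)\geq 3$. For $g=2$ this is a theorem of Agostini. We also determine the ramification locus for arbitrary, not necessarily Galois, \'etale covers of degree $d\geq 5$, provided that $(g,d)\neq(2,5)$. The main point is that a vector in the kernel of the differential defines a rank two bundle, whose symmetric square produces more quadrics than Castelnuovo theory allows.
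\end{abstract}

\maketitle

\section{Introduction}

This paper is about the infinitesimal Torelli problem for Prym varieties, over the complex numbers. Let $f\colon C\to D$ be a connected \'etale cover of degree $d\geq2$ of a smooth projective curve of genus $g\geq 2$. Its \emph{Prym variety} is the identity component of the kernel of the norm map $JC\to JD$, polarized by the theta divisor of $JC$. Letting the cover vary, we get a \emph{Prym map}. For cyclic covers it is a map
\[
\operatorname{Pr}\colon \mathcal{R}_{g,d}\longrightarrow \mathcal{A}_\delta
\]
to a moduli space of polarized abelian varieties. Its differential is always taken on the moduli stacks.

Lange and Ortega \cite{LO1} proved that the differential is injective at a cyclic cover if the Clifford index of $D$ is at least $2d-1$, or at least $3$ when $d$ is even, and at a general cover if $g\geq 7$. Agostini \cite[Theorem A]{Ago} gave a complete answer for $g=2$: the differential is injective exactly when $d\geq 6$ and the cover is not bielliptic. Here a cover is \emph{bielliptic} if it is the pullback of an isogeny of elliptic curves $Y\to F$ along a double cover $D\to F$. Later work has turned to the injectivity of the map itself. For hyperelliptic $D$ see Bor\'owka, Naranjo, Ortega and Shatsila \cite{BNOS}, who also prove generic finiteness for $g=3$, $d\geq4$, and Shatsila \cite{Sha}. Bor\'owka and Shatsila \cite{BS} prove generic injectivity for $g\geq 7$. These results do not locate the ramification when $g\geq3$. We extend Agostini's theorem to every genus, with the optimal bound on the degree.

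\begin{thmA}
Suppose that $(d-3)(g-1)\geq 3$. Then the differential of the Prym map is injective at a cyclic cover in $\mathcal{R}_{g,d}$ if and only if the cover is not bielliptic, and at a bielliptic cover its kernel has dimension $g-1$. For every other pair $(g,d)$ there is a non bielliptic cyclic cover at which the differential is not injective.
\end{thmA}

The range consists of $d\geq 6$ in any genus, $d=5$ for $g\geq 3$, and $d=4$ for $g\geq 4$. From degree five on we can also drop the assumption that the cover is cyclic, or even Galois.

\begin{thmB}
Let $f\colon C\to D$ be any connected \'etale cover with $d\geq 5$ and $(g,d)\neq (2,5)$. The differential of the Prym map is injective at $f$, except in the following cases.
\begin{enumerate}
\item The cover is bielliptic. The kernel has dimension $g-1$.
\item The curve $C$ is hyperelliptic and $g\geq3$. The kernel has dimension $g-2$.
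\item We have $(g,d)=(2,8)$, the curve $C\subset\PP^3$ is a smooth complete intersection
\begin{equation}\label{eq:quat}
x_0x_1=x_2x_3,\qquad x_0^4+x_1^4=q(x_2^2,x_3^2)
\end{equation}
with $q$ a binary quadratic form, and $f$ is the quotient by the quaternion group generated by $x\mapsto(ix_0,-ix_1,x_2,x_3)$ and $x\mapsto(ix_1,ix_0,x_2,-x_3)$. The kernel has dimension $1$.
\end{enumerate}
\end{thmB}

The same method describes the additional ramification of cyclic covers below the range of Theorem A.

\begin{thmC}
Let $f\colon C\to D$ be a non bielliptic cyclic cover, defined by a line bundle $\eta$ of order $d$.
\begin{enumerate}
\item For $(g,d)=(3,4)$, the differential fails to be injective at $f$ if and only if $C$ is the complete intersection of a quadric and a quartic in $\PP^3$.
\item For $d=3$ and $g\geq 5$, it fails to be injective if and only if either $\eta\cong\OO_D(p-q)$ for some $p,q\in D$, or $g=5$, the curve $D$ has a $g^1_2$, say $A$, and $h^0(A^2\otimes\eta)\neq 0$.
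\end{enumerate}
\end{thmC}

For cyclic covers of degree $d\geq3$, this leaves the pairs $(2,3)$, $(2,4)$, $(2,5)$, $(3,3)$, where a dimension count shows that the differential is never injective, and the pair $(4,3)$, where the ramification is the vanishing of a $9\times 9$ determinant that we do not analyze. We do not classify the ramification for double covers, nor for non cyclic covers outside the range of Theorem B.

The proof in \cite{Ago} goes through results of Lazarsfeld, Fuentes Garc\'ia and Ramanan on an abelian surface containing $C$, and no such surface is available in higher genus. We use instead the extension $0\to\OO_D\to E\to\omega_D\to0$ given by a vector in the kernel of the differential. Studying multiplication maps through such extensions is an idea of Green and Lazarsfeld \cite{GL}, applied to Prym maps for instance in \cite{MP,BS}, where one looks for line subbundles. We look at $\Sym^2H^0(f^*E)\to H^0(\Sym^2f^*E)$, the Petri map of Bertram--Feinberg and Mukai. It shows that a single vector in the kernel forces the products of Prym differentials to miss a large part of $H^0(\omega_C^2)$. In Section \ref{sec:nonspecial} we confront this with Castelnuovo theory. Section \ref{sec:special} deals with bielliptic and hyperelliptic covers, and Section \ref{sec:small} with the remaining small degrees. Agostini's theorem is used only for cyclic covers with $(g,d)=(2,6)$.

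\section{Background}

For spaces of sections $V,V'$ of line bundles, we write $VV'$ for the span of the products and $V^2=VV$. We call $V$ \emph{birational} if the map that it defines is birational onto its image. We use freely the base point free pencil trick, Clifford's theorem, Castelnuovo's genus bound and the Castelnuovo--Severi inequality, for which we refer to \cite{ACGH}.

\subsection{\'Etale covers and the Prym map}
Write $f_*\OO_C=\OO_D\oplus\FF$, where $\FF$ is the kernel of the trace. It is a self-dual flat unitary bundle of rank $d-1$ without sections. The cotangent space of the Prym variety is the space $W=H^0(\omega_D\otimes\FF)\subset H^0(\omega_C)$ of forms with zero trace. This is the orthogonal complement of $f^*H^0(\omega_D)$ for the Hodge inner product. We set
\[
\gamma=g(C)=d(g-1)+1,\qquad n=\dim W=(d-1)(g-1).
\]
The deformations of $f$ are those of $D$, and the Hodge structure of the Prym variety is a rational direct summand of that of $C$. Hence the differential of the Prym map sends $\xi\in H^1(T_D)$ to the cup product $H^0(\omega_D\otimes\FF)\to H^1(\FF)$; compare \cite[Proposition 4.1]{LO1}. Its kernel is
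\begin{equation}\label{eq:kernel}
\KK(f)=\{\xi\in H^1(T_D)\mid f^*\xi\cup W=0\}=\Tr(W^2)^\perp,
\end{equation}
where $\Tr(W^2)\subseteq H^0(\omega_D^2)$.

\begin{remark}\label{rmk:summands}
The space $\KK(f)$ depends only on which irreducible flat bundles occur in $\FF$. Moreover $\KK(f)\subseteq\KK(f')$ if $f$ factors through $f'\colon D'\to D$.
\end{remark}

\begin{remark}\label{rmk:field}
The function field of a curve of genus at least two is generated by the functions $\alpha/\alpha'$ and $\alpha/d(\alpha/\alpha')$, where $\alpha,\alpha'$ are independent holomorphic forms. So $f^*H^0(\omega_D)$ determines the subfield $\CC(D)\subset\CC(C)$.
\end{remark}

If $f$ is cyclic and defined by $\eta$, then $\FF=\bigoplus_{i=1}^{d-1}\eta^i$, and $\eta$ generates the kernel of $f^*$ on line bundles. Setting $W_i=H^0(\omega_D\otimes\eta^i)$ we have
\begin{equation}\label{eq:cyclic}
\Tr(W^2)=\sum_{i=1}^{d-1}W_iW_{d-i}.
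\end{equation}
By Riemann--Roch, $p$ is a base point of $W_1$ if and only if $\eta\cong\OO_D(p-q)$ for some $q$.

\subsection{Special covers}
We say that $f$ is \emph{special} if some involution of $C$ acts as $-1$ on $W$.

\begin{lemma}\label{lem:special}
Let $d\geq3$. Then $f$ is special if and only if it is bielliptic or $C$ is hyperelliptic. If $f$ is cyclic, then $C$ is not hyperelliptic.
\end{lemma}
\begin{proof}
Let $\phi\colon C\to Y$ be the quotient by an involution. The involution acts as $-1$ on $W$ exactly when $\phi^*H^0(\omega_Y)$ is orthogonal to $W$, that is, contained in $f^*H^0(\omega_D)$. This holds in the two cases of the statement.

Conversely, suppose that it holds. If $g(Y)\geq2$, then $\CC(Y)\subseteq\CC(D)$ by Remark \ref{rmk:field}, which contradicts $d\geq3$. If $g(Y)=1$, write $\phi^*dz=f^*\alpha$. The period lattice of this form has finite index in the group $\Lambda$ of periods of $\alpha$. So we get a map $\pi\colon D\to F=\CC/\Lambda$, surjective on fundamental groups, and a compatible isogeny $Y\to F$. The curve $D\times_FY$ is connected, and $\phi$ factors through the map $D\times_FY\to Y$, of degree $\deg\pi\geq2$. Thus $\deg\pi=2$ and $C=D\times_FY$.

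Finally, an automorphism of a hyperelliptic curve preserves some divisor in the $g^1_2$, so it cannot generate a free action of order at least three.
\end{proof}

\subsection{Castelnuovo theory}
We need the following classical facts, see \cite[Chapter III, \S2]{ACGH} and \cite[Chapter 3]{Har}.

\begin{lemma}\label{lem:cast}
Let $V$ be a birational space of sections on a curve $X$, with $3\leq\dim V=r+1\leq g(X)$. Then $\dim V^2\geq 3r$. If equality holds and $3\leq r\leq g(X)-2$, then the image of $X$ lies on a surface of degree $r-1$ in $\PP^r$, which is the only two-dimensional component of the intersection of the quadrics through this image.
\end{lemma}
\begin{proof}
By Riemann--Roch and Clifford's theorem the image has degree at least $2r$, and at least $2r+1$ if $r\leq g(X)-2$. By the general position theorem, a general hyperplane section $\Gamma$ imposes at least $2r-1$ conditions on quadrics. Hence $\dim V^2\geq(r+1)+(2r-1)$. In case of equality, $\Gamma$ imposes exactly $2r-1$ conditions, and every quadric through $\Gamma$ extends to a quadric through the curve. By Castelnuovo's lemma the quadrics through $\Gamma$ cut out a rational normal curve, and the claim follows.
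\end{proof}

Such a surface is the Veronese surface in $\PP^5$ or a rational normal scroll, possibly a cone. On the ruled surface that resolves a scroll, a curve of degree $e$ meeting each ruling in $k$ points has arithmetic genus
\begin{equation}\label{eq:genus}
(k-1)\left(e-1-\tfrac{k(r-1)}{2}\right).
\end{equation}

\section{The non special case}\label{sec:nonspecial}

In this section we suppose that $d\geq3$, that $f$ is not special, and that there is a nonzero $\xi\in\KK(f)$. In particular $C$ is not hyperelliptic. The class $\xi$ defines a non split extension
\[
0\longrightarrow\OO_D\overset{s}{\longrightarrow}E\longrightarrow\omega_D\longrightarrow0 .
\]
We set $\EE=f^*E$, so that $\det\EE=\omega_C$ and the map $\EE\to\omega_C$ is $t\mapsto s\wedge t$. Let $U\subseteq H^0(\omega_C)$ be the image of $H^0(\EE)$. By \eqref{eq:kernel},
\[
W\subseteq U,\qquad h^0(E\otimes\FF)=n,\qquad h^0(\EE)=\dim U+1=n+h^0(E).
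\]
We write $\ad\EE$ for the bundle of traceless endomorphisms, and $\epsilon=h^0(\ad\EE)$. The following count is the basis of all our results.

\begin{lemma}\label{lem:count}
The image $I$ of $H^0(\Sym^2\EE)\to H^0(\omega_C^2)$ contains $U^2$, and
\[
\dim I=3\gamma-3+\epsilon-h^0(\EE).
\]
If $f$ is cyclic and $k\not\equiv0\pmod d$, then
\begin{equation}\label{eq:weight}
\dim\sum_{\substack{i+j\equiv k\\ i,j\not\equiv0}}W_iW_j\leq 2g-2+h^0(\ad E\otimes\eta^{-k}).
\end{equation}
\end{lemma}
\begin{proof}
Forms in $U$ lift to $\EE$, so their products lift to $\Sym^2\EE$. Since $\Sym^2\EE\cong\ad\EE\otimes\omega_C$, Riemann--Roch gives $h^0(\Sym^2\EE)=3\gamma-3+\epsilon$. We conclude with the exact sequence
\[
0\longrightarrow\EE\overset{\cdot s}{\longrightarrow}\Sym^2\EE\longrightarrow\omega_C^2\longrightarrow0.
\]
For \eqref{eq:weight}, twist the same sequence on $D$ by $\eta^k$ and use $h^0(E\otimes\eta^k)=g-1$.
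\end{proof}

To control $\epsilon$ we need $E$ to be stable.

\begin{proposition}\label{prop:unstable}
Suppose that $E$ has a quotient line bundle $N$ of degree $z\leq g-1$. Set $M=f^*N$, $r=h^0(M)-1$ and $a=h^0(N\otimes\FF)$, and let $V$ be the image of $H^0(\EE)\to H^0(M)$. Then $z\geq1$ and
\begin{equation}\label{eq:unstable}
r=a+h^0(N)-1\geq a\geq\tfrac{(d-1)z}{2},\qquad \dim V\geq(d-1)z-a+1.
\end{equation}
Moreover, either $d=3$ and $C$ is trigonal, or $H^0(M)$ is birational and
\begin{equation}\label{eq:chain}
3r\leq\dim H^0(M)^2\leq h^0(M^2)\leq dz+1,
\end{equation}
where the last inequality is strict unless $M^2\cong\omega_C$. In particular, $E$ is stable if $(d-3)(g-1)\geq3$.
\end{proposition}
\begin{proof}
The kernel $\omega_D\otimes N^{-1}$ of $E\to N$ has positive degree, so it does not contain the nowhere vanishing section $s$. Thus $s$ gives a nonzero section $\bar s$ of $N$, and $z\geq1$ because the extension does not split. By Riemann--Roch, $h^0(\omega_D\otimes N^{-1}\otimes\FF)=a+n-(d-1)z$. Hence the image of $H^0(E\otimes\FF)$ in $H^0(N\otimes\FF)$ has dimension $(d-1)z-a$. This is at most $a$, and adding $\bar s$ we get \eqref{eq:unstable}.

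Let $\phi\colon C\to Y$ be the map given by $|M|$ onto the normalization of its image, and let $m$ be its degree. Then $H^0(M)=H^0(Y,L)$ for a line bundle $L$ with $r\leq\deg L\leq dz/m$. By \eqref{eq:unstable}, $m\leq 2d/(d-1)$. So $m\leq2$, unless $d=m=3$ and $\deg L=r$, in which case $C$ is trigonal.

Suppose that $m=2$. Then $\deg L<2r$, so $L$ is nonspecial by Clifford's theorem, and
\[
g(Y)=\deg L-r\leq \tfrac{dz}{2}-a\leq\tfrac z2 .
\]
It follows that $\dim V\geq(d-1)z-\frac{dz}{2}+g(Y)+1>2g(Y)$. For $t\in H^0(\EE)$ with image $\bar t\in V$, put $\alpha_t=s\wedge t\in U$ and $h_t=\bar t/\bar s\in\CC(Y)$. For two such sections, the holomorphic form $t\wedge t'$ equals $h_t\alpha_{t'}-h_{t'}\alpha_t$. Taking traces to $Y$, we find
\[
h_t\Tr_\phi(\alpha_{t'})\in H^0(\omega_Y)+h_{t'}H^0(\omega_Y).
\]
If $\Tr_\phi(\alpha_{t'})\neq0$ for some $t'$, then letting $t$ vary gives $\dim V\leq2g(Y)$, which is false. So all forms in $U$ are anti-invariant for the involution of $\phi$, and $f$ is special, against our assumption.

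If $m=1$, then \eqref{eq:chain} follows from Lemma \ref{lem:cast} and Clifford's theorem. When $d\geq4$ we have $3r\geq\frac32(d-1)z>dz$. Then $M^2\cong\omega_C$, so $z=g-1$, and $3r\leq dz+1$ gives $(d-3)(g-1)\leq2$.
\end{proof}

\begin{remark}\label{rmk:NS}
Suppose that $E$ is stable. By the Narasimhan--Seshadri theorem \cite{NS}, $E$ is projectively unitary flat, and $\ad E$ comes from a representation $\varrho\colon\pi_1(D)\to SO(3)$ with no nonzero fixed vector. Holomorphic sections of flat unitary bundles are flat. So $\epsilon$ is the dimension of the subspace of $\mathbb{R}^3$ fixed by $\pi_1(C)$, and $\epsilon\in\{0,1,3\}$. If $\epsilon=0$, then $\EE$ is stable. Otherwise $\EE$ is a sum of two line bundles of degree $\gamma-1$, which are isomorphic when $\epsilon=3$. They are Serre dual to each other, so they have the same number of sections.
\end{remark}

The range of Theorem B is given by the inequality $(d-4)(g-1)\geq2$.

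\begin{lemma}\label{lem:birational}
Let $(d-4)(g-1)\geq2$. If $(g,d)=(2,6)$, assume also that $\EE$ is stable. Then $W$ is birational.
\end{lemma}
\begin{proof}
Let $\phi\colon C\to Y$ be the map given by $W$ onto the normalization of its image, and let $m$ be its degree. Suppose that $m=2$. As $f$ is not special, some form in $W$ has nonzero trace to $Y$. Ratios of forms in $W$ are functions on $Y$, so the trace is injective on $W$. Then $g(Y)\geq n$ and $\gamma\geq2n-1$, that is, $(d-2)(g-1)\leq2$, which is false.

If $m\geq3$, then $3(n-1)\leq2\gamma-2$, that is, $(d-3)(g-1)\leq3$. This forces $(g,d)=(2,6)$ and equality, so that $\omega_C\cong A^4$ and $W=\Sym^4H^0(A)$ for a base point free $g^1_3$, say $A$. The sequence
\[
0\to A^{-1}\to H^0(A)\otimes\OO_C\to A\to0
\]
shows that $H^1(A^{-1})\to H^0(A)\otimes H^1(\OO_C)$ is injective. Hence $f^*\xi$ kills $\Sym^3H^0(A)\subset H^0(\omega_C\otimes A^{-1})$, and $h^0(\EE\otimes A^{-1})\geq4$. In genus two $H^0(\omega_D)^2=H^0(\omega_D^2)$, so $h^0(E)\leq2$ and $h^0(\EE)\leq7$. Tensoring the sequence with $\EE\otimes A^{-1}$ gives $h^0(\EE\otimes A^{-2})\geq 8-7$. Since $\deg A^2=6=\gamma-1$, this contradicts stability.
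\end{proof}

We can now exclude all but two pairs $(g,d)$.

\begin{proposition}\label{prop:main}
Let $(d-4)(g-1)\geq2$. Then $E$ is stable, and one of the following holds:
\begin{enumerate}
\item $(g,d)=(2,6)$ and $\epsilon>0$;
\item $(g,d)=(2,8)$, $\epsilon=3$, $h^0(E)=1$ and $W$ is birational.
\end{enumerate}
\end{proposition}
\begin{proof}
The bundle $E$ is stable by Proposition \ref{prop:unstable}. Suppose that (1) fails. Then $W$ is birational by Lemma \ref{lem:birational}, and so is $U$. Lemmas \ref{lem:cast} and \ref{lem:count} give $3(\dim U-1)\leq\dim I$, which reads
\begin{equation}\label{eq:main}
(d-4)(g-1)+4\big(h^0(E)-1\big)\leq2+\epsilon .
\end{equation}
As $\epsilon\leq3$, we get $h^0(E)=1$ and $U=W$. If $\epsilon>0$, then $h^0(\EE)=n+1$ is even by Remark \ref{rmk:NS}. So $d$ and $g$ are even, and \eqref{eq:main} leaves only case (2).

Suppose then that $\epsilon=0$. The bundle $\EE$ is stable and \eqref{eq:main} is an equality. Thus $(\gamma,n)$ is $(7,5)$ or $(11,8)$, and $W^2=I$ has dimension $3(n-1)$. By Lemma \ref{lem:cast}, the image of $C$ in $\PP^{n-1}$ lies on a scroll of degree $n-2$. If $W$ were very ample, \eqref{eq:genus} would give
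\[
7=(k-1)\left(11-\tfrac{3k}{2}\right)\qquad\text{or}\qquad 11=(k-1)(19-3k),
\]
and these equations have no integer solutions.

So there is an effective divisor $\Delta$, of degree one if $W$ has a base point and of degree two otherwise, such that $W\to H^0(\omega_C|_\Delta)$ is not surjective. Since $I=W^2$, the map $H^0(\ad\EE\otimes\omega_C)\to H^0(\omega_C^2|_\Delta)$ is not surjective either. By Serre duality there is a nonzero $\varphi\in H^0(\ad\EE(\Delta))$ whose polar part lies in the subbundle $\mathcal{H}om(\omega_C,\OO_C)\subset\ad\EE$. In a local frame that starts with $s$, only the upper right entry of $\varphi$ has poles. Hence $\det\varphi\in H^0(\OO_C(\Delta))=\CC$, and $\varphi$ has a constant eigenvalue $\lambda$. The image of $\varphi-\lambda\colon\EE\to\EE(\Delta)$ is a line bundle $N$, and stability gives
\[
\deg N\geq\gamma,\qquad \deg N-\deg\Delta\leq\gamma-2 .
\]
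Therefore $\deg\Delta=2$ and $\deg N=\gamma$. In particular $W$ has no base points, so $\EE$ and $N$ are globally generated.

Let $r=h^0(N)-1=h^0(\omega_C\otimes N^{-1})$. The sequence
\begin{equation}\label{eq:ext}
0\to\omega_C\otimes N^{-1}\to\EE\to N\to0
\end{equation}
gives $2r+1\geq n+1$. Since $\gamma$ is prime, $H^0(N)$ is birational, so that
\[
3r\leq\dim H^0(N)^2\leq h^0(N^2)=\gamma+1.
\]
For $\gamma=7$ this is absurd, because $r\geq3$. For $\gamma=11$ we get $r=4$, so all sections of $N$ lift to $\EE$, and $H^0(N)^2=H^0(N^2)$. The class of \eqref{eq:ext} lies in $H^0(N^2)^*$, and it annihilates $H^0(N)^2$ because all sections lift. So \eqref{eq:ext} splits, which contradicts stability.
\end{proof}

\section{The special case}\label{sec:special}

Let $f$ be special, with $d\geq3$. The involution $\iota$ of $C$ preserves $f^*H^0(\omega_D)$, so by Remark \ref{rmk:field} it descends to $D$. There it is the hyperelliptic involution if $C$ is hyperelliptic, and the involution of $D\to F$ if $f$ is bielliptic. The elements of $W^2$ are invariant, hence
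\begin{equation}\label{eq:anti}
H^1(T_D)^-\subseteq\KK(f).
\end{equation}
This anti-invariant subspace has dimension $g-2$ in the hyperelliptic case and $g-1$ in the bielliptic case. For bielliptic covers of genus two curves, this is the argument of \cite[Section 4]{Ago}.

\begin{proposition}\label{prop:special}
The inclusion \eqref{eq:anti} is an equality if $C$ is hyperelliptic. It is also an equality if $f$ is bielliptic and either $d\geq5$, or $f$ is cyclic and $g\geq3$.
\end{proposition}
\begin{proof}
Let $C$ be hyperelliptic. We claim that $W$ has no base points. Suppose that $x$ is one, and fix a local coordinate at $p=f(x)$. Consider the principal part with simple poles along $f^{-1}(p)$, with coefficient $d-1$ at $x$ and $-1$ at the other points. Its residue pairing with $W$ and with $f^*H^0(\omega_D)$ is zero, so it is the principal part of a rational function. This function has degree $d\leq\gamma$, so it is $\iota$-invariant. Then $\iota$ fixes $p$, and the coefficients at $x$ and $\iota(x)$ are opposite. This is impossible for $d\geq3$.

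Hence $W\subset H^0(\PP^1,\OO(\gamma-1))$ contains two coprime forms, and
\[
W\cdot H^0(\omega_C)=H^0(\PP^1,\OO(2\gamma-2))=H^0(\omega_C^2)^+.
\]
If $\xi\in\KK(f)$ is invariant, then $f^*\xi$ annihilates this space, so $\xi=0$.

Now let $f$ be bielliptic, and let $L$ be the line bundle of degree $g-1$ on $F$ that defines $D\to F$. Then $H^0(\omega_D^2)^+=H^0(F,L^2)$ and $W=\bigoplus H^0(F,L\otimes\chi)$, where $\chi$ runs over the nontrivial elements of a subgroup of order $d$ of $\operatorname{Pic}^0(F)$. We have to show that the spaces $H^0(L\otimes\chi)H^0(L\otimes\chi^{-1})$ span $H^0(L^2)$. For $g\geq4$ any one of them does, because $\deg L\geq3$ \cite[Theorem 6]{Mum}. For $g=3$ we choose $\chi$ of order at least three and apply the pencil trick. For $g=2$, two elements $\chi$ and $\chi'\neq\chi^{\pm1}$ give distinct divisors in the pencil $|L^2|$.
\end{proof}

\section{Covers of small degree}\label{sec:small}

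We keep the notation of Section \ref{sec:nonspecial}. In the first two subsections $g=2$, and $H\subset SO(3)$ is the image of $\varrho$. It is not cyclic, since it has no fixed vector.

\subsection{Degree eight in genus two}

\begin{proposition}\label{prop:eight}
Let $(g,d)=(2,8)$. A non special cover has $\KK(f)\neq0$ if and only if it is as in Theorem B(3). These covers exist and have $\dim\KK(f)=1$.
\end{proposition}
\begin{proof}
The curve \eqref{eq:quat} is smooth for general $q$, by Bertini's theorem. On the quadric, the central involution of the quaternion group fixes only the four coordinate points. A smooth curve \eqref{eq:quat} avoids them, so the action is free. The cover is not special, since its group is not abelian and $\omega_C\cong\OO_C(2)$ is very ample. The group fixes the quartic and acts on the quadric through the determinant, so the isomorphism $\omega_C\cong\OO_C(2)$ is equivariant. Thus
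\[
f^*H^0(\omega_D)=\langle x_2^2,x_3^2\rangle,\qquad W=\langle x_0,x_1\rangle H^0(\OO_C(1)).
\]
The invariant part of $W^2$ is spanned by $x_0^4+x_1^4$, $x_0^2x_1^2$ and $x_0x_1x_2x_3$. It has dimension two on $C$, so $\dim\KK(f)=1$.

Conversely, let $f$ be non special with $\KK(f)\neq0$. By Proposition \ref{prop:main}, $\EE=\theta\oplus\theta$ with $\theta^2\cong\omega_C$ and $h^0(\theta)=4$. The space $H^0(\theta)$ is birational because $W$ is, so $H^0(\theta)^2=H^0(\omega_C)$ by Lemma \ref{lem:cast}. As $\varrho$ is trivial on $\pi_1(C)$, the order of $H$ divides $8$. So $H$ is dihedral of order $8$ or a Klein group.

Suppose that $|H|=8$, so that $f$ is Galois with group $H$. Let $\widetilde H\subset SU(2)$ be the preimage of $H$, with standard representation $R$. Then $\widetilde H$ acts on $\theta$, with $-1$ acting as $-1$, in such a way that $\EE=\theta\otimes R$ and $\theta^2=\omega_C$ equivariantly. There are two irreducible representations $R,R'$ of $\widetilde H$ on which $-1$ acts as $-1$, and both are symplectic of dimension two. Since $h^0(E)=1$, we have $H^0(\theta)=R\oplus R'$. Then $\Sym^2H^0(\theta)$ has no invariants, so it cannot surject onto $H^0(\omega_C)$.

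Hence $H$ is a Klein group, and $f$ factors through the corresponding cover $D_1\to D$. Let $y_1,y_2,y_3$ be eigenforms on $D_1$ for the three nontrivial characters. Then $y_i^2=q_i$ is a quadratic form in a basis $u,v$ of $H^0(\omega_D)$, and it vanishes at the pair of Weierstrass points that defines the character. The three pairs are disjoint, or are the three pairs in a triple. The $q_i$ are linearly dependent, since $\xi$ annihilates them, and this excludes the second possibility. So they lie in a pencil without base points, and we can assume that $q_i\in\langle u^2,v^2\rangle$. The products $uy_1,vy_1,y_2y_3$ are independent, because $y_2y_3$ does not vanish at the zeros of $y_1$, and likewise for the other characters. Therefore the quadratic relations among $u,v,y_1,y_2,y_3$ are spanned by the $y_i^2-q_i$. In particular they are all diagonal.

The pullback of $E$ to $D_1$ is of the form $\theta_1\oplus\theta_1$ and has four sections. Write $s=(x_0,x_1)$. Then $x_0,x_1$ is a basis of $H^0(\theta_1)$, and $\langle x_0,x_1\rangle^2=\langle y_1,y_2,y_3\rangle$. Let $x_2,x_3$ span the anti-invariant part of $H^0(\theta)$ for the double cover $C\to D_1$. Then
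\[
H^0(\omega_{D_1})=\langle x_0,x_1\rangle^2+\langle x_2,x_3\rangle^2.
\]
The rank three relation among $x_2^2,x_2x_3,x_3^2$ is diagonal. So $\langle x_2,x_3\rangle^2$ is spanned by three of the five basis vectors, which must be $u,v$ and, say, $y_1$. Each of the two triples diagonalizes its conic. After changing the bases of the two pencils and rescaling $y_2$, we thus have
\[
y_1=x_0x_1=x_2x_3,\qquad y_2=x_0^2+x_1^2,\qquad\langle u,v\rangle=\langle x_2^2,x_3^2\rangle .
\]
Now $y_2^2=q_2$ gives the equations \eqref{eq:quat}. A birational image of $C$ that spans $\PP^3$ has degree at least $8$ by Castelnuovo's bound. So it is the whole complete intersection, which has arithmetic genus $9$ and is therefore smooth. Finally $f^*H^0(\omega_D)=\langle x_2^2,x_3^2\rangle$, so $f$ is the quotient by the quaternion group, by Remark \ref{rmk:field}.
\end{proof}

\subsection{Degree six in genus two}

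\begin{proposition}\label{prop:six}
If $(g,d)=(2,6)$ and $f$ is not special, then $\KK(f)=0$.
\end{proposition}
\begin{proof}
Suppose that $\KK(f)\neq0$. By \cite[Theorem A]{Ago}, $f$ is not cyclic. A non Galois \'etale triple cover of a genus two curve is hyperelliptic \cite[Theorem 4.9]{LO2}. So, by Proposition \ref{prop:special} and Remark \ref{rmk:summands}, $f$ does not factor through such a cover of $D$. In particular, $f$ is not Galois with group $S_3$ either.

By Proposition \ref{prop:main}, $\pi_1(C)$ fixes a unit vector of $\mathbb{R}^3$. Its orbit under $H$ has $2$, $3$ or $6$ elements, whose sum is zero. In the last two cases the orbit spans at least a plane, so $H$ is finite. By the list of finite rotation groups, $H$ is $S_3$, $S_3\times\mathbb{Z}/2$, $S_4$ or $A_4$, and the stabilizer of the vector is a $2$-group. In the first three cases a Sylow $2$-subgroup containing the stabilizer is non normal of index three, which we have excluded. If $H=A_4$, the orbit has six elements, and every irreducible representation of $A_4$ occurs in the permutation representation. By Remark \ref{rmk:summands}, the Galois closure of $f$ then has nonzero kernel. It has degree $12$ and is not abelian, so this contradicts Propositions \ref{prop:main} and \ref{prop:special}.

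So the orbit has two elements, and $f$ is the composition of a triple cover $f_1\colon C\to D_1$ and a double cover $D_1\to D$, with involution $\sigma$. The pullback of $E$ to $D_1$ is the sum of two line bundles exchanged by $\sigma$, and $s=(u,\sigma^*u)$. The curve $D_1$, an \'etale double cover of a genus two curve, has a hyperelliptic involution $\iota$. The quotient of $D_1$ by $j=\iota\sigma$ is elliptic, and the $\sigma$-anti-invariant form $u\wedge\sigma^*u$ vanishes at the four fixed points of $j$. Hence the divisor $Z$ of $u$ consists of two of these points, and it is disjoint from $\sigma Z=\iota Z$. It follows that $h^0(Z)=1$ and that $2Z$ is not canonical. So $H^0(\OO(2Z))=\langle1,t\rangle$, where $t$ is a $j$-invariant function of degree four. Write $f_{1*}\OO_C=\OO_{D_1}\oplus\FF_1$. From $h^0(\EE)\geq6$ we get $h^0(\FF_1(Z))\geq2$.

Suppose that $f_1$ is not Galois. Then $\FF_1$ is the pushforward of a line bundle $\beta$ of order three on an \'etale double cover $D_2\to D_1$, whose involution $\tau$ satisfies $\tau^*\beta\cong\beta^{-1}$. Consider the symmetric bilinear map
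\[
H^0(D_2,\beta(Z))\times H^0(D_2,\beta(Z))\to\langle1,t\rangle,\qquad (b,b')\mapsto b\,\tau^*b'+b'\,\tau^*b .
\]
The symmetric square of a plane has dimension three and consists of products, so this map vanishes on a pair of nonzero sections $b,b'$. The function $\lambda=b'/b$ is anti-invariant, hence non constant, and $\lambda^2=-(b'\tau^*b')/(b\,\tau^*b)$ is a M\"obius function of $t$. So $\lambda$ has degree $4=\deg\beta(Z)$ on $D_2$, and its polar divisor is the divisor of $b$. This divisor is $\tau$-invariant, so $\tau^*\beta\cong\beta$, which is absurd.

Hence $\FF_1=\beta\oplus\beta^{-1}$ for a line bundle $\beta$ of order three on $D_1$. If one of $\beta^{\pm1}(Z)$ has two sections, it is the $g^1_2$, and $j^*\beta\cong\beta$. Otherwise there are divisors $B_\pm\in|\beta^{\pm1}(Z)|$. Their sum lies in $|2Z|$, so it has the form $p+jp+p'+jp'$, and $jB_+$ equals $B_+$ or $B_-$. In every case $j^*\beta\cong\beta^{\pm1}$. Thus $\sigma^*\beta\cong\beta^{\mp1}$ and $f$ is Galois, which we have excluded.
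\end{proof}

\begin{proof}[Proof of Theorem B]
For special covers, apply Lemma \ref{lem:special} and Proposition \ref{prop:special}. For the others, apply Propositions \ref{prop:main}, \ref{prop:eight} and \ref{prop:six}.
\end{proof}

\subsection{Cyclic covers of degree three and four}
From now on $f$ is cyclic and not bielliptic, with generator $\sigma$, and $d\in\{3,4\}$. By Lemma \ref{lem:special} it is not special. If $E$ is stable, a nonzero map $E\to E\otimes\eta^{-k}$ is an isomorphism. So the last term of \eqref{eq:weight} vanishes unless $\eta^{2k}$ is trivial.

\begin{lemma}\label{lem:para}
Let $g\geq4$. The base divisor $B$ of $W_1$ has degree at most one, and it is zero if $D$ is hyperelliptic. Moreover $W_1$ is birational, unless $g=4$ and $\omega_D\otimes\eta\cong A^2$ for a base point free $g^1_3$, say $A$.
\end{lemma}
\begin{proof}
Suppose that $D$ is hyperelliptic and $\eta\cong\OO_D(p-q)$. The function with divisor $dp-dq$ has degree at most $g$, so it is invariant under the hyperelliptic involution. Then $p,q$ are Weierstrass points and $\eta^2$ is trivial, which is false. If $D$ is not hyperelliptic, a subdivisor $B'\leq B$ of degree two would give $h^0(\eta^{-1}(B'))=2$, which is impossible.

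Now let $W_1$ define a map of degree $m\geq2$ onto a curve with normalization $Y$. Then $W_1=H^0(Y,L)$, with $\deg L\geq g-2$ and $m\deg L+\deg B=2g-2$. If $\deg L=g-2$, then $Y$ is rational, and $\deg B\leq1$ forces $m=3$, $g=4$ and $B=0$. Otherwise $\deg L=g-1$, $m=2$ and $B=0$, and $Y$ is elliptic. Then $\omega_D$ and $\omega_D\otimes\eta$ are pullbacks from $Y$, so $f$ is bielliptic.
\end{proof}

\begin{proposition}\label{prop:four}
If $d=4$ and $g\geq4$, then $\KK(f)=0$.
\end{proposition}
\begin{proof}
Otherwise $E$ is stable by Proposition \ref{prop:unstable}, and \eqref{eq:weight} gives $\dim W_1W_2\leq2g-2$.

Suppose that $W_1$ is birational, and let $\Sigma$ be a general effective divisor of degree $g-3$. By the general position theorem, $P=\omega_D\otimes\eta(-B-\Sigma)$ is a base point free pencil. The kernel of the multiplication map on $H^0(P)\otimes W_2$ is $H^0(\eta(B+\Sigma))$. We have $h^0(\eta(B))=0$: if $B\neq0$, then $\eta(B)\cong\OO_D(2p-q)$ with $p\neq q$, and $D$ is not hyperelliptic. As $\Sigma$ is general and $\deg(B+\Sigma)\leq g-1$, the kernel is zero. So the sections in $W_1W_2$ that vanish on $\Sigma$ form a space of dimension at least $2g-2$. It is a proper subspace, a contradiction.

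In the other case of Lemma \ref{lem:para}, $A'=\omega_D\otimes A^{-1}=A\otimes\eta^{-1}$ is a second $g^1_3$. The kernel of the multiplication map on $H^0(A)\otimes W_2$ is $H^0(A\otimes\eta)=H^0(A^2\otimes A'^{-1})$. A nonzero section would embed $H^0(A')$ in $H^0(A^2)=\Sym^2H^0(A)$, forcing $A'\cong A$. So $H^0(A)W_2$ has dimension $6$. Multiplying again by $H^0(A)$ increases the dimension, so $\dim W_1W_2\geq7>2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Here $\gamma=9$. Suppose that $\KK(f)\neq0$. We claim that $C$ has a line bundle of degree $8$ with at least four sections. If $\EE$ is not stable, this follows from Proposition \ref{prop:unstable} or Remark \ref{rmk:NS}. If $D$ is hyperelliptic with $g^1_2$ equal to $A$, and $\eta\cong\OO_D(p-q)$, then $A\otimes\eta^{\pm1}$ are effective and we can take $f^*A$.

In the remaining cases we reach a contradiction. The moving parts of the pencils $W_1,W_3$ are either $\omega_D\otimes\eta^{\pm1}$, or $\omega_D(-q)$ and $\omega_D(-p)$. So they are not isomorphic, and they define maps $\phi_1,\phi_3\colon D\to\PP^1$ of the same degree, four or three. By \eqref{eq:weight}, $\dim(W_1^2+W_3^2)\leq4$, so $W_1^2\cap W_3^2$ contains two independent sections. Their ratio gives an identity $R_1\circ\phi_1=R_3\circ\phi_3$, with $R_1,R_3$ non constant rational functions of degree at most two. The image of $(\phi_1,\phi_3)$ thus has bidegree $(1,1)$ or $(2,2)$, and the first is excluded. Hence the $\phi_i$ have degree four, and $\omega_D\otimes\eta$ is the pullback of a line bundle of degree two by a double cover of a curve of genus at most one. That curve is elliptic because $\dim W_1=2$, and so $f$ is bielliptic. This proves the claim.

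If the line bundle of the claim is birational, then $C$ is an extremal curve of degree $8$ in $\PP^3$, hence a complete intersection of type $(2,4)$ \cite[Chapter III, \S2]{ACGH}. Otherwise $C$ is a double cover of a curve $Y$ of genus at most one, which is elliptic by Lemma \ref{lem:special}. This double cover is unique by Castelnuovo--Severi, so $\sigma$ acts on $Y$. It has no fixed point there, since it preserves no effective divisor of degree two on $C$. So it is a translation, the form on $Y$ comes from $D$, and $f$ is special, a contradiction.

Conversely, let $C$ be a complete intersection of a quadric $Q$ and a quartic. A general divisor of a $g^1_4$ fails to impose independent conditions on quadrics, so it is collinear. Hence the $g^1_4$'s are cut by the rulings of $Q$, and $\sigma$ preserves $\OO_C(1)$. Choose coordinates on which $\sigma$ acts diagonally, with weights in $\mathbb{Z}/4$ defined up to a common shift. Two weights are even and two are odd, because $\sigma^2$ cannot fix a plane pointwise. The eigenspaces of $H^0(\OO_C(2))\cong H^0(\omega_C)$ have dimensions $3,2,2,2$, and $W$ is the sum of the last three. It follows that, after a shift, there are coordinates $x,x',x_1,x_3$ of weights $(0,0,1,3)$ or $(0,2,1,3)$, and $Q$ has weight zero. So $x_1x_3\in\langle x,x'\rangle^2$ on $C$, and $W_1,W_3$ are the eigenspaces of odd weight.

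In the first case $W_2=\langle x_1^2,x_3^2\rangle$, and $W_1W_3=x_1x_3\langle x,x'\rangle^2$ has dimension three and contains $x_1^2x_3^2\in W_2^2$. In the second case $W_2=\langle x^2,x'^2\rangle$ contains $x_1x_3$, and $W_1W_3\cap W_2^2$ contains $x^2x_1x_3$ and $x'^2x_1x_3$. In both cases $\dim(W_1W_3+W_2^2)\leq5<h^0(\omega_D^2)$, so $\KK(f)\neq0$ by \eqref{eq:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
If $\eta\cong\OO_D(p-q)$, then all sections in $W_1W_2$ vanish at $p$, so $\KK(f)\neq0$. Next, let $D$ be hyperelliptic of genus five, let $u$ be a nonzero section of $A^2\otimes\eta$, and let $\bar u\in H^0(A^2\otimes\eta^{-1})$ be its conjugate under the hyperelliptic involution. The section $u^3-\bar u^3$ of $A^6$ is anti-invariant, and it is nonzero because $\eta\not\cong\eta^{-1}$. So it has simple zeros, at the Weierstrass points, and $u,\bar u$ have no common zero. Then $s=(u,\bar u)$ exhibits $E=(A^2\otimes\eta)\oplus(A^2\otimes\eta^{-1})$ as a non split extension of $\omega_D$ by $\OO_D$. Since $h^0(E\otimes\eta^{\pm1})\geq4=g-1$, its class lies in $\KK(f)$.

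Conversely, suppose that $\KK(f)\neq0$ and that $\eta$ is not of the form $\OO_D(p-q)$. Then $C$ is not trigonal. Indeed, the $g^1_3$ would be unique, so it would contain two invariant divisors $f^*p$ and $f^*q$, and $\OO_D(p-q)$ would be $\eta^{\pm1}$. If $E$ were stable, Lemmas \ref{lem:para} and \ref{lem:cast} and \eqref{eq:weight} would give $3(g-2)\leq\dim W_1^2\leq2g-2$, which is false for $g\geq5$. So Proposition \ref{prop:unstable} applies and $H^0(M)$ is birational. From \eqref{eq:unstable} and \eqref{eq:chain} we get $r=a=z$, $h^0(N)=1$ and $V=H^0(M)$. As $\gamma\geq13$, the image of $C$ is not a plane curve of degree at most six, so $r\geq3$.

Suppose that $\dim H^0(M)^2=3r$. By Lemma \ref{lem:cast}, the image of $C$ lies on a $\sigma$-invariant surface of degree $r-1$, and its own degree is at most $3r$. This surface is not the Veronese surface: otherwise $r=5$ and $\gamma\geq16$, while $C$ would be birational to a plane curve of degree at most seven. So it is a scroll. Since $\sigma$ has order three, it preserves the ruling, which defines a map $C\to\PP^1$ of some degree $k$ with an invariant fibre. Thus $3$ divides $k$, and $k\geq6$. But \eqref{eq:genus} is at most $10$ for $k=6$ and negative for $k\geq9$, a contradiction.

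Therefore $M^2\cong\omega_C$, $z=g-1$ and $H^0(M)^2=H^0(M^2)$. All sections of $M$ lift to $\EE$, so $\EE\to M$ splits, as in the proof of Proposition \ref{prop:main}. As $f^*$ is injective on extension classes, $E=N\oplus N'$ with $N'=\omega_D\otimes N^{-1}$. We have $f^*N'\cong M$ and $h^0(N')=h^0(N)=1$. Moreover $N'\not\cong N$, because $s$ vanishes nowhere. Replacing $\eta$ by its inverse, which does not affect the statement, we can assume that $N'=N\otimes\eta$. Then $h^0(N\otimes\eta^2)=a-1=g-2$. By Clifford's theorem $g=5$, the curve $D$ is hyperelliptic and $N\otimes\eta^2\cong A^2$. So $A^2\otimes\eta\cong N$ is effective.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $(d-3)(g-1)\geq3$. At a bielliptic cover the kernel has dimension $g-1$ by Proposition \ref{prop:special}. At any other cyclic cover it is zero, by Theorem B and Lemma \ref{lem:special} for $d\geq5$, and by Proposition \ref{prop:four} for $d=4$.

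It remains to give examples for the other pairs. If $g=2$ and $d\leq5$, the space \eqref{eq:cyclic} has dimension at most two for every cover, and a general $D$ is not bielliptic. If $g\geq3$ and $d\leq3$, take for $D$ a general $d$-sheeted cover of $\PP^1$ with two total ramification points $p,q$, and $\eta=\OO_D(p-q)$. All sections in \eqref{eq:cyclic} vanish at $p$. For $d=2$ the curve $D$ is a general hyperelliptic curve, and for $d=3$ the curve $C$ is trigonal of genus at least seven, so the cover is not bielliptic.

Finally, for $(g,d)=(3,4)$, let $\sigma$ act on $\PP^3$ with weights $(0,1,2,3)$. Let $C$ be the intersection of the quadric $x_1x_3=x_0^2+x_2^2$ with a general invariant quartic. The invariant quartics have no base points, so $C$ is smooth and avoids the four fixed points of $\sigma^2$ on the quadric. Since $C$ has only two $g^1_4$'s, it is not bielliptic, and Theorem C(1) applies.
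\end{proof}

\end{document}
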